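\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Classification of positive solutions for a critical integral system related to the Hardy--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the positive solutions of the Hardy--Sobolev type integral system on its critical hyperbola, assuming nothing at infinity. If the order $\alpha$ of the Riesz potential is at least two, or if $\alpha$ is arbitrary and both exponents are at least one, there is exactly one positive solution up to dilations, and up to translations when the weights are absent. In particular, every positive solution is integrable, is radially symmetric and decays with the fast rates. For $\alpha<2$ the uniqueness is new even for the extremal functions of the Hardy--Littlewood--Sobolev inequality with unequal exponents, and it comes from a Pohozaev type identity with a one-sided nonlocal multiplier. We also prove that all positive solutions decay with the slow rates when the exponents lie strictly between the weighted and the unweighted hyperbola. This confirms a conjecture of Villavert in that region.
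\end{abstract}

\section{Introduction and the main results}

This paper concerns the integral system
\begin{equation}\label{sys}
u(x)=\int_{\R^n}\frac{v(y)^q}{|x-y|^{n-\alpha}|y|^{\sigma_1}}\,dy,\qquad
v(x)=\int_{\R^n}\frac{u(y)^p}{|x-y|^{n-\alpha}|y|^{\sigma_2}}\,dy,
\end{equation}
where $n\ge3$, $p,q>0$, $pq>1$, $\alpha\in(0,n)$ and $\sigma_1,\sigma_2\in[0,\alpha)$. Up to constants, it is the integral form of
\begin{equation}\label{pde}
(-\Delta)^{\alpha/2}u=|x|^{-\sigma_1}v^q,\qquad(-\Delta)^{\alpha/2}v=|x|^{-\sigma_2}u^p .
\end{equation}
A \emph{positive solution} is a pair of positive, locally bounded functions that satisfy \eqref{sys} at every point. Such functions are continuous. The system is invariant under the dilations $u_\lambda(x)=\lambda^{q_0}u(\lambda x)$, $v_\lambda(x)=\lambda^{p_0}v(\lambda x)$, where
\[
p_0=\frac{\alpha(1+p)-(\sigma_2+\sigma_1p)}{pq-1},\qquad q_0=\frac{\alpha(1+q)-(\sigma_1+\sigma_2q)}{pq-1}.
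\]
It is called \emph{critical} if
\begin{equation}\label{crit}
\frac{n-\sigma_1}{1+q}+\frac{n-\sigma_2}{1+p}=n-\alpha,
\end{equation}
and \emph{subcritical} or \emph{supercritical} if the left side is larger or smaller, respectively.

The critical system is the Euler--Lagrange system of the Stein--Weiss inequality, which reduces to the Hardy--Littlewood--Sobolev (HLS) inequality when $\sigma_1=\sigma_2=0$. Lieb \cite{Lieb} proved that extremal functions exist and identified them in the conformal case. The scalar conformal equation was classified in \cite{CLO06,YYLi}. For the unweighted system, solutions of finite energy are radially symmetric \cite{CLO05,Hang}, and for $\alpha=2$ the ground state is unique \cite{HV}. Extending the work of Lei and Li \cite{LL}, Villavert \cite{V} proved, for $q\ge p>1$ and $\sigma_1\ge\sigma_2$, that a solution of \eqref{sys} is integrable exactly when it is bounded and decays with the fast rates. He also proved a Liouville theorem for bounded and decaying solutions, and conjectured that bounded non-integrable solutions decay with the slow rates.

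The subcritical case has since been settled. OpenAI \cite{OAI} proved the H\'enon--Lane--Emden conjecture ($\alpha=2$) by comparing intervals in the level sets of the nonlinearities. The method was extended to fractional and even orders in \cite{MW,LLZ,Le}, and to all $\alpha\in(0,n)$ by Hu, Long and Zou \cite{HLZ}.

In the critical case, the strongest results known to us both assume $\sigma_1=\sigma_2=0$. Guo, Hu, Peng and Yuan \cite{GHPY} classified all positive solutions when $\alpha=2$. Lu \cite{Lu} proved that solutions of \emph{finite energy} are unique up to symmetries when $2\le\alpha<n$. Our aim is a classification that allows Hardy weights and every order $\alpha$, and that needs no condition at infinity.

Interchanging the two equations if necessary, we assume that
\begin{equation}\label{label}
q(n-\alpha)+\sigma_1\ge p(n-\alpha)+\sigma_2 .
\end{equation}
The following terms are those of \cite{V}. We write $h_1\simeq h_2$ if $h_1/h_2$ lies between two positive constants for large $|x|$.

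\begin{definition}
A positive solution is \textbf{integrable} if $u\in L^{n/q_0}(\R^n)$ and $v\in L^{n/p_0}(\R^n)$. It decays with the \textbf{slow rates} if $u\simeq|x|^{-q_0}$ and $v\simeq|x|^{-p_0}$. It decays with the \textbf{fast rates} if $u\simeq|x|^{-(n-\alpha)}$ and
\[
v\simeq\begin{cases}
|x|^{-(n-\alpha)}&\text{if }p(n-\alpha)+\sigma_2>n,\\
|x|^{-(n-\alpha)}\ln|x|&\text{if }p(n-\alpha)+\sigma_2=n,\\
|x|^{-(p(n-\alpha)+\sigma_2-\alpha)}&\text{if }p(n-\alpha)+\sigma_2<n.
\end{cases}
\]
\end{definition}

\subsection{Main results}

\begin{theorem}\label{main}
Suppose that the critical condition \eqref{crit} holds and that
\begin{equation}\label{range}
\alpha\ge2\qquad\text{or}\qquad\min\{p,q\}\ge1 .
\end{equation}
Then there is a radially decreasing solution $(U,V)$ such that the positive solutions of \eqref{sys} are exactly the pairs
\[
u(x)=\lambda^{q_0}U(\lambda(x-x_0)),\qquad v(x)=\lambda^{p_0}V(\lambda(x-x_0)),\qquad\lambda>0 .
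\]
Here $x_0=0$ if $\sigma_1+\sigma_2>0$, and $x_0\in\R^n$ is arbitrary otherwise. In particular, every positive solution is bounded, is integrable and decays with the fast rates.
\end{theorem}

Condition \eqref{range} contains the whole range of \cite[Theorem 3]{V}. On the critical hyperbola, the two properties shown there to be equivalent therefore hold for every solution. Theorem \ref{main} also contains the classification results of \cite{GHPY} and \cite{Lu}. Local boundedness cannot be dropped, since suitable multiples of $|x|^{-q_0}$ and $|x|^{-p_0}$ solve \eqref{sys} for $x\ne0$.

\begin{corollary}\label{hls}
Let $0<\alpha<2$ and $r,s\in(1,2]$ with $\frac1r+\frac1s=1+\frac\alpha n$. The nonnegative extremal pairs of the HLS inequality
\[
\iint\frac{h_1(x)h_2(y)}{|x-y|^{n-\alpha}}\,dx\,dy\le C\|h_1\|_r\|h_2\|_s
\]
are unique up to translations, dilations and positive constant factors.
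\end{corollary}

Our second theorem holds for all $\alpha$, $p$ and $q$ below the unweighted hyperbola.

\begin{theorem}\label{slow}
Suppose that
\begin{equation}\label{below}
\frac n{1+q}+\frac n{1+p}>n-\alpha,
\end{equation}
and let $(u,v)$ be a positive solution of \eqref{sys}.
\begin{enumerate}[(i)]
\item There is a constant $C$, independent of the solution, such that
\begin{equation}\label{bound}
u(x)\le C|x|^{-q_0}\quad\text{and}\quad v(x)\le C|x|^{-p_0}\quad\text{for all }x\ne0 .
\end{equation}
\item If $p_0+q_0>n-\alpha-1$, then $u$ and $v$ are radially decreasing about the origin.
\item If the system is supercritical, then $u,v$ decay with the slow rates.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) proves the conjecture of \cite{V} under \eqref{below}, without assuming boundedness. Some restriction is necessary. Let $\sigma_1=\sigma_2=0$, let $m$ be an integer with $\alpha<m<n$, and let $p=q=\frac{m+\alpha}{m-\alpha}$. Integrating the kernel in the last $n-m$ variables shows that $u=v=c(1+x_1^2+\dots+x_m^2)^{-(m-\alpha)/2}$ solves \eqref{sys} for a suitable $c$. This solution is bounded, is not integrable and does not tend to zero.
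\end{remark}

\begin{remark}
We expect Theorem \ref{main} to hold also when $\alpha<2$ and $\min\{p,q\}<1$, but we do not prove this. Condition \eqref{range} is used only for the uniqueness of radial solutions (Proposition \ref{unique}). When $\sigma_1+\sigma_2>0$, Theorem \ref{slow} gives radial symmetry on the entire critical hyperbola, including the omitted range. Both theorems apply to \eqref{pde} in every class of solutions for which it is equivalent to \eqref{sys}; see \cite{V,LLZ,Le,HLZ}.
\end{remark}

Section \ref{s:pre} collects preliminary estimates, and Section \ref{s:uni} proves uniqueness of radial solutions. For $\alpha\ge2$ we use total positivity and a comparison across scales, as Lu does in \cite{Lu}, in a form where only one of the two solutions needs finite energy. For $\alpha<2$ we prove a new identity. It plays for systems the role that the monotonicity formula of Frank, Lenzmann and Silvestre \cite{FLS} plays for one equation (see also \cite{MN}).

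Section \ref{s:int} treats symmetry. It rests on the interval comparison of \cite{OAI}, which is related to continuous Steiner symmetrization \cite{Brock}. Section \ref{s:slow} proves Theorem \ref{slow} and the weighted case of Theorem \ref{main}. Section \ref{s:unw} treats the unweighted case. Its plan, to keep the midpoint term as a measure of asymmetry and to isolate the ground state, is that of \cite{GHPY}. Our isolation lemma is proved differently and needs no nondegeneracy.

\section{Preliminary estimates and the ground state}\label{s:pre}

We write $N=n-\alpha$, $K(x)=|x|^{-N}$, $f=|x|^{-\sigma_2}u^p$ and $g=|x|^{-\sigma_1}v^q$, so that $u=K*g$ and $v=K*f$. One checks that
\begin{gather*}
pq_0+\sigma_2=p_0+\alpha,\qquad qp_0+\sigma_1=q_0+\alpha,\\
\frac{n-\sigma_1}{1+q}+\frac{n-\sigma_2}{1+p}-N=\frac{pq-1}{(1+p)(1+q)}\,(p_0+q_0-N).
\end{gather*}
Thus the critical case is $p_0+q_0=N$, and the supercritical case is $p_0+q_0<N$. Let $\bar p,\bar q$ be the values of $p_0,q_0$ for $\sigma_1=\sigma_2=0$. A \emph{punctured solution} is a positive pair that is locally bounded and satisfies \eqref{sys} in $\R^n\setminus\{0\}$.

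\begin{lemma}\label{basic}
Let $f,g\ge0$, let $u=K*g$ and $v=K*f$ be finite almost everywhere, and let $B=B_r(x_0)$. The following estimates hold, together with their analogues for $v$.
\begin{enumerate}[(i)]
\item $\displaystyle\int\frac{g(y)\,dy}{(r+|y-x_0|)^N}+\frac1{|B|}\int_Bu\le C\inf_Bu$.
\item If $f\ge cu^p$ and $g\ge cv^q$ in $B$, then $\inf_Bu\le Cr^{-\bar q}$.
\item Suppose that $f=w_2u^p$, $g=w_1v^q$ and $0<u,v\le\Lambda$ in $B$, with $w_i$ smooth and positive on $\overline B$. Then $\|u\|_{C^2(B_{r/2}(x_0))}\le C\inf_Bu$, where $C$ depends on $r$, $\Lambda$ and bounds for $w_i$, $1/w_i$ and their derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in B$ we have $K(x-y)\ge(r+|y-x_0|)^{-N}$, while the mean of $K(\cdot-y)$ over $B$ is at most $C(r+|y-x_0|)^{-N}$. This gives (i). Put $m=\inf_Bu$ and $m'=\inf_Bv$. Under the hypothesis of (ii), $m\ge cr^\alpha(m')^q$ and $m'\ge cr^\alpha m^p$, and (ii) follows.

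For (iii), part (i) gives $u(x)\le C\rho^{-N}m+C\rho^\alpha\sup_{B_\rho(x)}v^q$ whenever $B_\rho(x)\subset B$, and similarly for $v$. Insert the second estimate into the first, and use $(m')^q\le Cm$ and $u^{pq}\le\Lambda^{pq-1}u$. With $\kappa=N(1+q)$ we obtain
\[
u(x)\le C\rho^{-\kappa}m+C\rho^\alpha\sup_{B_{2\rho}(x)}u\qquad\text{if }B_{2\rho}(x)\subset B .
\]
Let $d=\operatorname{dist}(\cdot,\partial B)$ and $S=\sup_Bd^\kappa u$. Taking $\rho=\delta d(x)$ gives $S\le C_\delta m+C\delta^\alpha S$, so $S\le Cm$ for small $\delta$. The same holds for $v$. Hence $u/m$ and $v/m'$ lie between two positive constants on smaller balls, and $g/m=((m')^q/m)\,w_1(v/m')^q$ with $(m')^q/m\le C$. By (i), the part of $g$ outside a ball contributes $O(m)$ to every derivative of $u$ in a smaller ball. The potential of the remaining part gains $\alpha$ derivatives in the H\"older scale, and a bootstrap completes the proof.
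\end{proof}

Applying (ii) to the dilates on $B_1$ shows that radially nonincreasing solutions satisfy \eqref{bound}. Applying (iii) to the dilates near the unit sphere shows that every punctured solution with \eqref{bound} satisfies
\begin{equation}\label{grad}
|x|^j|\nabla^ju|\le Cu,\qquad|x|^j|\nabla^jv|\le Cv\qquad(j=1,2,\ x\ne0).
\end{equation}

\begin{lemma}\label{small}
Let $p_0,q_0<N$. There is $\eta>0$ with the following property. Let $(u,v)$ be a punctured solution satisfying \eqref{bound} with some constant, and put
\[
\mathcal M(r)=\max_{|x|=r}\big(|x|^{q_0}u+|x|^{p_0}v\big).
\]
\begin{enumerate}[(i)]
\item If $\limsup_{r\to0}\mathcal M<\eta$, then $u$ and $v$ are bounded.
\item If $\limsup_{r\to\infty}\mathcal M<\eta$, then $g=O(|x|^{-n-\delta})$ at infinity for some $\delta>0$, and the quotients of $u$ and $v$ by their fast rates have positive finite limits.
\end{enumerate}
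\end{lemma}

\begin{proof}
Recall that $K*|x|^{-\mu-\alpha}=c_\mu|x|^{-\mu}$ for $0<\mu<N$. For (ii), we may assume after a dilation that $\mathcal M\le\eta$ on $[1,\infty)$. Fix a small $\varepsilon>0$. For $\beta>0$ let $\omega=|x|^{-\varepsilon}+\beta$ and $S=\sup|x|^{q_0}u/\omega<\infty$. The second equation gives $|x|^{p_0}v\le C(S\omega)^p$. Hence
\[
(|x|^{p_0}v)^q\le C\eta^{q-1/p}S\omega\quad(|x|\ge1),\qquad(|x|^{p_0}v)^q\le C'\omega\quad(|x|\le1),
\]
where only $C'$ depends on the solution. The first equation now gives $S\le C\eta^{q-1/p}S+CC'$. For small $\eta$ this bounds $S$ independently of $\beta$, so $u\le C|x|^{-q_0-\varepsilon}$.

This bound implies $v\le C|x|^{-p_0-p\varepsilon}$ and then $u\le C|x|^{-q_0-pq\varepsilon}$, as long as the exponents stay below $N$ in absolute value. Since $pq>1$, and since we may decrease $\varepsilon$ to avoid borderline exponents, iteration shows that $f$ or $g$ is $O(|x|^{-n-\delta})$. If $f$ is, then $v=O(|x|^{-N})$, and $u\ge c(1+|x|)^{-N}$ forces $pN+\sigma_2\ge n+\delta$. By \eqref{label}, $g=O(|x|^{-n-\delta})$ in this case too. Therefore $|x|^Nu\to A_0=\int g$ and $|x|^{pN+\sigma_2}f\to A_0^p$. The three limits for $v=K*f$ follow by the direct computation in \cite[Section 4.2]{V}.

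For (i), the same argument with $\omega=|x|^\varepsilon+\beta$ gives $u\le C|x|^{-q_0+\varepsilon}$. Iterating, $f$ or $g$ is $O(|x|^{-\alpha+\delta})$ at the origin. Then one component is bounded, and so is the other because $\sigma_i<\alpha$.
\end{proof}

\begin{lemma}\label{poho}
Let $f,g\ge0$, $u=K*g$, $v=K*f$ and $\int fu<\infty$. Suppose that $u,v\in C^1(\R^n\setminus\{0\})$ with $|x||\nabla u|\le Cu$ and $|x||\nabla v|\le Cv$. Then
\begin{equation}\label{poho1}
\int f\,x\cdot\nabla u+\int g\,x\cdot\nabla v=-N\int fu=-N\int gv .
\end{equation}
If $\int|x|^{-\sigma}u^{p+1}<\infty$, then
\begin{equation}\label{poho2}
\int|x|^{-\sigma}u^p\,x\cdot\nabla u=-\frac{n-\sigma}{1+p}\int|x|^{-\sigma}u^{p+1},
\end{equation}
and likewise for $v$. In particular, a punctured solution with \eqref{bound} and $\int fu<\infty$ can exist only in the critical case.
\end{lemma}

\begin{proof}
Differentiate at $\lambda=1$ the identities
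\[
\int f(x)u(\lambda x)\,dx=\lambda^{-N}\int g(y)v(y/\lambda)\,dy,\qquad
\int\frac{u(\lambda x)^{p+1}}{|x|^\sigma}\,dx=\lambda^{\sigma-n}\int\frac{u^{p+1}}{|x|^\sigma}\,dx .
\]
The gradient bounds justify this by dominated convergence.
\end{proof}

\begin{proposition}\label{ground}
In the critical case there is a bounded, radially decreasing, integrable solution $(U,V)$ with the properties in Lemma \ref{small}(ii). Moreover, as $|x|\to\infty$,
\begin{equation}\label{logder}
\frac{x\cdot\nabla U}U\to-N<-q_0,\qquad\frac{x\cdot\nabla V}V\to-\min\{N,pN+\sigma_2-\alpha\}<-p_0 .
\end{equation}
\end{proposition}

\begin{proof}
We use the following theorem of Lieb \cite[Section 2]{Lieb}. Let $r,s>1$ with $\frac1r+\frac1s>1$, let $0\le\beta_2<n(1-\frac1r)$ and $0\le\beta_1<n(1-\frac1s)$, and suppose that $\frac1r+\frac1s+\frac{N+\beta_1+\beta_2}n=2$. Then the functional
\[
\iint\frac{h_1(x)h_2(y)}{|x|^{\beta_2}|x-y|^N|y|^{\beta_1}}\,dx\,dy,\qquad\|h_1\|_r=\|h_2\|_s=1,
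\]
has a maximizing pair of nonnegative, radially nonincreasing functions. If $\beta_1=\beta_2=0$, every nonnegative maximizing pair is a translate of such a pair.

Take $r=1+\frac1p$, $s=1+\frac1q$, $\beta_1=\frac{\sigma_1}{1+q}$ and $\beta_2=\frac{\sigma_2}{1+p}$. By the Euler--Lagrange equations, and since $pq\ne1$, suitable multiples of $K*(|y|^{-\beta_1}h_2)$ and $K*(|y|^{-\beta_2}h_1)$ form a radially decreasing punctured solution $(U,V)$. Its energies $\int|x|^{-\sigma_2}U^{p+1}$ and $\int|x|^{-\sigma_1}V^{q+1}$ are finite. Since $(1+p)q_0=n-\sigma_2$ and $(1+q)p_0=n-\sigma_1$, monotonicity gives $\mathcal M(r)\to0$ as $r\to0$ and as $r\to\infty$. So Lemma \ref{small} applies, and the fast rates imply integrability.

Finally, $U(\lambda x)/U(\lambda e_1)\to|x|^{-N}$ as $\lambda\to\infty$. By \eqref{grad} the convergence holds in $C^1$ on annuli, which gives \eqref{logder} for $U$. The proof for $V$ is the same.
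\end{proof}

We fix this pair from now on, and put $F=|x|^{-\sigma_2}U^p$ and $G=|x|^{-\sigma_1}V^q$.

\section{Uniqueness of radial solutions}\label{s:uni}

\begin{proposition}\label{unique}
Assume \eqref{crit} and \eqref{range}. Every radially nonincreasing positive solution is a dilate of $(U,V)$.
\end{proposition}

We regard radial functions as functions of $t=\ln|x|^2$, and put $\theta=\alpha/2$ and $\hat h(z)=\int e^{-zt}h(t)\,dt$. In polar coordinates, $K*h$ is the convolution in $t$ of $e^{\theta t}h$ with
\[
k(t)=\frac12\int_{S^{n-1}}|e^{t/2}e_1-\omega|^{-N}\,d\omega .
\]
Both $k(-\infty)$ and $\lim_{t\to\infty}e^{Nt/2}k(t)$ are positive and finite. The classical formula for the Riesz potential of a power reads
\begin{equation}\label{symbol}
\hat k(z)=c\,\frac{\Gamma(-z)\,\Gamma(\frac N2+z)}{\Gamma(\theta-z)\,\Gamma(\frac n2+z)},\qquad-\frac N2<\re z<0,
\end{equation}
with $c>0$. The right side is a multiple of a product of two beta integrals. This gives the known factorization (cf. \cite{Rubin})
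\begin{equation}\label{factor}
k=c'\,k_+*k_-,\qquad k_+(t)=e^{-Nt/2}(1-e^{-t})^{\theta-1}1_{t>0},\qquad k_-(t)=(1-e^t)^{\theta-1}1_{t<0}.
\end{equation}

\subsection{The case $\alpha\ge2$}

Here $k_\pm$ are log-concave, and hence so is $k$. Thus $(\ln k)'$ is nonincreasing, with limits $0$ at $-\infty$ and $-N/2$ at $+\infty$. Say that $H$ has \emph{type $(+,-)$} if for some $t_0\in[-\infty,\infty]$ we have $H\ge0$ on $(-\infty,t_0)$ and $H\le0$ on $(t_0,\infty)$. If $t_0$ is finite, log-concavity shows that $H(s)k(t-s)/k(t-t_0)$ is nonincreasing in $t$ for every $s$. Therefore
\begin{equation}\label{ratio}
(k*H)(t)/k(t-t_0)\quad\text{is nonincreasing in }t .
\end{equation}

\begin{proof}[Proof of Proposition \ref{unique} for $\alpha\ge2$]
Suppose that $u$ is not a dilate of $U$, and put $\phi_\lambda=U_\lambda-u$ and $\psi_\lambda=V_\lambda-v$.

\emph{Step 1: $\phi_\lambda$ takes both signs for every $\lambda$.} If $u\ge U_\lambda$, then $v\ge V_\lambda$ and $v\not\equiv V_\lambda$. So $u-U_\lambda\ge c(1+|x|)^{-N}\ge c'U_\lambda$, and $m=\inf u/U_\lambda>1$. But the system gives $m\ge m^{pq}$, which is impossible. If $u\le U_\lambda$, then in the same way $m=\sup u/U_\lambda\in(0,1)$ and $m\le m^{pq}$, which is also impossible. It follows that $\psi_\lambda$ takes both signs as well.

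Let $E$ be the set of $\lambda>0$ for which $\phi_\lambda$ has type $(+,-)$. It is closed in $(0,\infty)$.

\emph{Step 2: $E$ contains all large $\lambda$.} We have $U_\lambda\le C\lambda^{q_0-N}|x|^{-N}$ and $c(1+|x|)^{-N}\le u\le C$. Hence the zeros of $\phi_\lambda$ satisfy $|x|\to0$ and $\lambda|x|\to\infty$, uniformly as $\lambda\to\infty$. By continuity of $u$ and \eqref{grad}, $x\cdot\nabla u\to0$ as $x\to0$. So \eqref{logder} gives $x\cdot\nabla\phi_\lambda=(-N+o(1))u<0$ at every zero, and $\lambda\in E$.

\emph{Step 3: $E$ is open.} Let $\lambda\in E$. The source of $\psi_\lambda$ has the sign of $\phi_\lambda$. By \eqref{ratio} and Step 1, $\psi_\lambda$ has type $(+,-)$, and it is positive near $-\infty$ and negative near $+\infty$. The same is then true of $H=|x|^{\alpha-\sigma_1}(V_\lambda^q-v^q)$, say with sign change at $t_0$, and $\phi_\lambda=k*H$. By \eqref{ratio} again, for some $\delta>0$,
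\begin{equation}\label{ends}
\phi_\lambda\ge\delta\ \text{ near }t=-\infty,\qquad e^{Nt/2}\phi_\lambda\le-\delta\ \text{ near }t=+\infty .
\end{equation}
Let $t$ be a zero of $\phi_\lambda$, and let $\beta$ be a one-sided derivative of $\ln k$ at $t-t_0$. Then
\[
\phi_\lambda'(t)=\int\big[(\ln k)'(t-s)-\beta\big]k(t-s)H(s)\,ds .
\]
The integrand is nonpositive. It is negative near at least one end, because $\beta$ cannot equal both $0$ and $-N/2$. So $\phi_\lambda$ has exactly one zero, and it is simple. The map $\lambda\mapsto U_\lambda$ is continuous in $C^1_{\rm loc}$ in the variable $t$, and also in the supremum norm with weight $(1+|x|)^N$. Together with \eqref{ends}, this shows that a neighborhood of $\lambda$ lies in $E$.

Hence $E=(0,\infty)$. For small $\lambda$, however, $\phi_\lambda<0$ at $x=0$, so type $(+,-)$ means $\phi_\lambda\le0$. This contradicts Step 1.
\end{proof}

\subsection{The case $\alpha<2$}

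Now $0<\theta<1$, and $k$ is no longer log-concave. We test the equations with the multiplier
\[
\mathcal A(z)=\frac{\Gamma(\frac n2+z)\,\Gamma(1+z)}{\Gamma(\frac N2+z)\,\Gamma(\theta+z)} .
\]
It is chosen so that, by \eqref{symbol} and the reflection formula,
\begin{equation}\label{odd}
\ell(z):=\mathcal A(z)\hat k(z)=\frac{-c\pi}{\sin(\pi z)\,\Gamma(\theta-z)\,\Gamma(\theta+z)}
\end{equation}
is an \emph{odd} function. By Stirling's formula, $\mathcal R(z)=\mathcal A(z)-z$ is bounded and holomorphic on $\re z\ge-\theta/2$.

Let $0<\varepsilon<\theta/2$. If $e^{\varepsilon t}\psi\in H^1(\R)$, we define $\mathcal A\psi=\psi'+\mathcal R\psi$ by multiplying $\hat\psi$ by $\mathcal A$ on the line $\re z=-\varepsilon$. Then $e^{\varepsilon t}\mathcal A\psi\in L^2(\R)$.

\begin{lemma}\label{passive}
For every such real function $\psi$ and every $T\in\R$,
\[
\int_{-\infty}^Te^{\theta t}\,\psi\,\mathcal A\psi\,dt\ge\frac12e^{\theta T}\psi(T)^2 .
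\]
\end{lemma}

\begin{proof}
We first show that $\re\mathcal A\ge0$ on the line $\re z=-\theta/2$. For $b,\beta\ge0$ and $\xi>0$, the series for $\Gamma'/\Gamma$ gives
\[
\Theta(b,\beta):=\arg\frac{\Gamma(b+\beta+i\xi)}{\Gamma(b+i\xi)}=\sum_{j\ge0}\int_{b+j}^{b+j+\beta}\frac{\xi\,ds}{s^2+\xi^2}.
\]
This is nonnegative and decreasing in $b$. Since $n\ge3$, we have $\frac{n-3\theta}2\ge1-\theta$. Therefore
\[
0\le\arg\mathcal A\big(-\tfrac\theta2+i\xi\big)=\Theta\big(\tfrac{n-3\theta}2,\theta\big)+\Theta\big(\tfrac\theta2,1-\theta\big)\le\Theta(1-\theta,\theta)+\Theta(0,1-\theta)=\frac\pi2 .
\]
The last equality holds because the intervals of integration tile $(0,\infty)$. The case $\xi\le0$ follows by conjugation and continuity.

Put $\psi_T=\psi1_{t<T}$. Since $\mathcal R$ is bounded and holomorphic in a right half-plane, the Paley--Wiener theorem shows that it preserves support in $[T,\infty)$. Thus $\mathcal R\psi=\mathcal R\psi_T$ for $t<T$. Moreover, $\hat\psi_T$ lies in the Hardy space of $\re z<-\varepsilon$, so $\mathcal R\psi_T$ may be computed on the line $\re z=-\theta/2$. Integration by parts and Plancherel's theorem give
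\[
\int_{-\infty}^Te^{\theta t}\psi\,\mathcal A\psi\,dt=\frac12e^{\theta T}\psi(T)^2+\frac1{2\pi}\int_\R\re\mathcal A\big(-\tfrac\theta2+i\xi\big)\,\big|\hat\psi_T\big(-\tfrac\theta2+i\xi\big)\big|^2\,d\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique} for $\alpha<2$]
Here $p,q\ge1$. After a dilation we may assume that $u=U$ at $x=0$. Put
\[
\phi=u-U,\qquad\psi=v-V,\qquad H_1=e^{\theta t}(g-G),\qquad H_2=e^{\theta t}(f-F).
\]
Then $\phi=k*H_1$ and $\psi=k*H_2$, and the normalization says that $\hat H_1(0)=0$. By \eqref{bound}, \eqref{grad} and $\sigma_i<\alpha$, there is a small $\varepsilon>0$ such that $|H_i|+|H_i'|\le Ce^{-2\varepsilon|t|}$ and $e^{\varepsilon t}\phi,\,e^{\varepsilon t}\psi\in H^1(\R)$. Parseval's formula and the oddness of $\ell$ give
\begin{align*}
\int H_1\,\mathcal A\psi\,dt&=\frac1{2\pi i}\int_{\re z=-\varepsilon}\hat H_1(-z)\ell(z)\hat H_2(z)\,dz,\\
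\int H_2\,\mathcal A\phi\,dt&=-\frac1{2\pi i}\int_{\re z=\varepsilon}\hat H_1(-z)\ell(z)\hat H_2(z)\,dz,
\end{align*}
with both lines oriented upward. The left sides converge absolutely. The only pole of $\ell$ in the strip $|\re z|\le\varepsilon$ is simple and lies at $0$, where $\hat H_1$ vanishes. The integrand is $O(|z|^{-1-\alpha})$ in the strip. By Cauchy's theorem,
\begin{equation}\label{identity}
\int H_1\,\mathcal A\psi\,dt+\int H_2\,\mathcal A\phi\,dt=0 .
\end{equation}

Now $H_1=a\,e^{\theta t}\psi$ and $H_2=b\,e^{\theta t}\phi$, where
\[
a=\frac q{|x|^{\sigma_1}}\int_0^1(sv+(1-s)V)^{q-1}\,ds,\qquad b=\frac p{|x|^{\sigma_2}}\int_0^1(su+(1-s)U)^{p-1}\,ds .
\]
Since $p,q\ge1$, both coefficients are positive, continuous and nonincreasing in $t$. Write $\{a>\tau\}=(-\infty,T(\tau))$ with $T(\tau)\in[-\infty,\infty]$. By Fubini's theorem and Lemma \ref{passive},
\[
\int H_1\,\mathcal A\psi\,dt=\int_0^\infty\!\int_{-\infty}^{T(\tau)}e^{\theta t}\psi\,\mathcal A\psi\,dt\,d\tau\ge\frac12\int_{\{|T(\tau)|<\infty\}}e^{\theta T(\tau)}\psi(T(\tau))^2\,d\tau .
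\]
The same estimate holds for the second term of \eqref{identity}, so both lower bounds vanish.

One of the exponents exceeds $1$, say $q$. The function $V$ is strictly decreasing, being a superposition of potentials of centered balls. So $a$ is strictly decreasing, and $\psi$ vanishes on a dense set. Hence $\psi\equiv0$, and then $\phi\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hls}]
By the proof of Proposition \ref{ground}, after a translation each extremal pair yields a bounded, radially decreasing solution with $p=\frac1{r-1}\ge1$ and $q=\frac1{s-1}\ge1$. This solution determines the pair up to constant factors. Now apply Proposition \ref{unique}.
\end{proof}

\section{Level intervals and radial symmetry}\label{s:int}

Fix a unit vector $e$ and write $x_e=x\cdot e$. For $\tau>0$ and $x'\in e^\perp$, let $I$ range over the components of $\{f>\tau\}$ on the line $x'+\R e$. The symbol $\sum_I$ means the sum over these components, integrated against $d\tau\,dx'$. Define $J$ and $\sum_J$ in the same way from $g$. By the layer cake formula,
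\begin{equation}\label{layer}
\sum_I\int_Ih=\int_{\R^n}fh,\qquad u(x)=\sum_J\int_JK(x-y)\,dy,\qquad v(y)=\sum_I\int_IK(x-y)\,dx .
\end{equation}
We ignore the null sets of lines through the origin and of pairs on the same line.

Let $I=(x^-,x^+)$ and $J=(y^-,y^+)$ be bounded, and let $m_I,m_J$ be the $e$-coordinates of their midpoints. Put
\begin{align*}
\Phi(I,J)=\int_I\int_J\partial_eK(x-y)\,dy\,dx&=\int_J\big[K(x^+-y)-K(x^--y)\big]\,dy\\
&=\int_I\big[K(x-y^-)-K(x-y^+)\big]\,dx .
\end{align*}
On each line parallel to $J$, the function $\int_JK(x-y)\,dy$ is a strictly decreasing function of $|x_e-m_J|$. Hence
\begin{equation}\label{sign}
\operatorname{sgn}\Phi(I,J)=\operatorname{sgn}(m_J-m_I).
\end{equation}

\begin{lemma}\label{rigid}
Let $(u,v)$ be a positive solution. Suppose that for almost every $e$, almost all the intervals are bounded and $m_I=m_J$ for almost all pairs. Then $u$ and $v$ are radially decreasing about a common point, which is the origin if $\sigma_1+\sigma_2>0$.
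\end{lemma}

\begin{proof}
For such a direction, almost all midpoints have the same coordinate $c(e)$. By \eqref{layer}, $u$ and $v$ are strictly decreasing functions of $|x_e-c(e)|$ on each line parallel to $e$. Choose an orthonormal basis of such directions. The corresponding planes $x_e=c(e)$ meet at a point $x_0$, which is the unique maximum point of $u$. All the other planes must then contain $x_0$, and radial symmetry follows. If $\sigma_1+\sigma_2>0$, one of $f,g$ is unbounded at the origin, and only there. Its high level sets shrink to the origin, so $c(e)=0$.
\end{proof}

\begin{proposition}\label{sym}
Let $p_0+q_0>N-1$, and let $(u,v)$ be a positive solution satisfying \eqref{bound} with some constant. Then the conclusion of Lemma \ref{rigid} holds.
\end{proposition}

\begin{proof}
All the intervals are bounded. Fix $e$ and $\lambda>0$. At an endpoint of $I$ we have $u=(\tau|x|^{\sigma_2})^{1/p}$, so $u(x^+)\ge u(x^-)$ if $m_I>\lambda$. By the area formula on lines, \eqref{bound} and \eqref{grad},
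\[
\sum_{I:\,m_I>\lambda}\sum_J|\Phi|\le2\sum_{I:\,m_I>\lambda}u(x^+)\le2\int_{|x|>\lambda}u|\nabla f|\le C\int_{|x|>\lambda}|x|^{-1-p_0-q_0-\alpha}\,dx<\infty .
\]
The same facts hold for the intervals $J$. Let $\chi$ be the indicator function of $(\lambda,\infty)$. By \eqref{layer} and \eqref{sign},
\begin{align*}
0&\le\sum_I\chi(m_I)\big[u(x^+)-u(x^-)\big]+\sum_J\chi(m_J)\big[v(y^+)-v(y^-)\big]\\
&=\sum_{I,J}\big[\chi(m_I)-\chi(m_J)\big]\Phi(I,J)=-\sum_{I,J}\big|\chi(m_I)-\chi(m_J)\big|\,|\Phi(I,J)| .
\end{align*}
So $\chi(m_I)=\chi(m_J)$ for almost all pairs. Using all rational $\lambda>0$ and both directions $\pm e$, we obtain $m_I=m_J$ for almost all pairs.
\end{proof}

For a positive solution and an open ball $B$, define
\[
M=u^{1/\bar q}+v^{1/\bar p},\qquad D(B)=\mathbb E\sum_{\overline I,\overline J\subset B}|m_I-m_J|\,|\Phi(I,J)|,
\]
where $\mathbb E$ is the mean over $e\in S^{n-1}$. Put $\nu=(1+p)\bar q=(1+q)\bar p=\bar p+\bar q+\alpha$, and fix $0<\gamma<\min\{1,\bar p,\bar q\}$.

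\begin{proposition}\label{interval}
Let $\sigma_1=\sigma_2=0$ and $\kappa:=\frac1{1+p}+\frac1{1+q}-\frac Nn\ge0$. For every positive solution and almost every $e$, almost all the intervals are bounded. Moreover, with $C$ independent of the solution,
\begin{equation}\label{key}
\kappa\int_{B_1}M^\nu+D(B_1)\le C\int_{B_3}M^{\nu-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: two error estimates.} Split the following integral at $|x-y|=\rho$, and apply Lemma \ref{basic}(i) and (ii) on dyadic shells. The choice $\rho=u(x)^{-1/\bar q}$ gives
\begin{equation}\label{err1}
\int|x-y|^\gamma K(x-y)g(y)\,dy\le\rho^\gamma u(x)+C\rho^{\gamma-\bar q}\le Cu(x)^{1-\gamma/\bar q}.
\end{equation}
Next let $I$ be the interval of level $\tau<f(x)$ through $x$. If $|I|>2s$, then $u>\tau^{1/p}$ on one of the two segments of length $s$ issuing from $x$ in the directions $\pm e$. The mean of $u$ over $B_s(x)$ is at most $Cs^{-\bar q}$. By Chebyshev's inequality, the set of such directions has measure at most $Cs^{-\bar q}\tau^{-1/p}$. This proves the first assertion, and also
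\begin{equation}\label{err2}
\mathbb E\int_0^{f(x)}|I|^\gamma\,d\tau\le C\int_0^{f(x)}\tau^{-\gamma/(p\bar q)}\,d\tau\le Cu(x)^{p-\gamma/\bar q}.
\end{equation}
Both estimates have analogues for $v$.

\emph{Step 2: the interval identity.} Put
\[
A=\frac{|I|}2\int_J\big[K(x^+-y)+K(x^--y)\big]\,dy,\qquad A'=\frac{|J|}2\int_I\big[K(x-y^+)+K(x-y^-)\big]\,dx .
\]
Integration by parts gives $A=\int_I\int_J[K+(x_e-m_I)\partial_eK]$ and $A'=\int_I\int_J[K-(y_e-m_J)\partial_eK]$. Adding these and using \eqref{sign}, we get
\begin{equation}\label{pair}
A+A'=\int_I\int_J\Big(2-N\frac{(x_e-y_e)^2}{|x-y|^2}\Big)K(x-y)\,dy\,dx+|m_I-m_J|\,|\Phi| .
\end{equation}

\emph{Step 3: localization.} Let $\zeta=\min\{1,(2-|x|)_+\}$, $\zeta_I=\inf_I\zeta$ and $\zeta_J=\inf_J\zeta$. Since $u=\tau^{1/p}$ at the endpoints of $I$, we have $\sum_JA=|I|\tau^{1/p}$, and hence $\sum_{I,J}\zeta_IA\le\frac p{1+p}\int\zeta fu$. The same argument applies to $A'$. As $A,A'\ge0$,
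\[
\frac p{1+p}\int\zeta fu+\frac q{1+q}\int\zeta gv\ge\sum_{I,J}\min\{\zeta_I,\zeta_J\}(A+A').
\]
For $x\in I$ and $y\in J$,
\[
0\le\zeta(x)-\min\{\zeta_I,\zeta_J\}\le1_{B_2}(x)\big(|x-y|^\gamma+|I|^\gamma+1_{B_3}(y)|J|^\gamma\big).
\]
Insert \eqref{pair}, replace $\min\{\zeta_I,\zeta_J\}$ by $\zeta(x)$ in the double integral, and average over $e$. Write $\mathcal E=\int_{B_3}M^{\nu-\gamma}$. By \eqref{err1} and \eqref{err2},
\[
\frac p{1+p}\int\zeta fu+\frac q{1+q}\int\zeta gv\ge\Big(2-\frac Nn\Big)\int\zeta fu+D(B_1)-C\mathcal E .
\]
Also, by \eqref{err1} and its analogue,
\[
\Big|\int\zeta fu-\int\zeta gv\Big|\le\iint|\zeta(x)-\zeta(y)|K(x-y)f(x)g(y)\,dx\,dy\le C\mathcal E .
\]
Since $M^\nu\le C(fu+gv)$, these two inequalities give \eqref{key}.
\end{proof}

\section{Universal bounds and slow decay rates}\label{s:slow}

We need two standard tools. The first is an absorption lemma in the style of \cite{Simon}.

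\begin{lemma}\label{absorb}
Let $\mathcal S\ge0$ be a function of balls that is bounded on the balls contained in any fixed ball. Suppose that for all $x$, $r$ and $\varepsilon>0$,
\[
\mathcal S(B_r(x))\le\varepsilon\,\mathcal S(B_{4r}(x))+C_\varepsilon,\qquad\mathcal S(B_{4r}(x))\le C_0\Big(1+\sup_{y\in B_{4r}(x)}\mathcal S(B_{r/4}(y))\Big).
\]
Then $\mathcal S$ is bounded.
\end{lemma}

\begin{proof}
Let $S_R$ be the supremum of $\mathcal S(B_r(x))$ over the balls with $B_{8r}(x)\subset B_R$. Then $S_R\le\varepsilon C_0(1+S_R)+C_\varepsilon$. Take $\varepsilon=1/(2C_0)$ and let $R\to\infty$.
\end{proof}

The second is the doubling argument of \cite{PQS}. Call $z$ an \emph{$L$-peak} if $M\le2M(z)$ in $B_{L/M(z)}(z)$. For every $x$ there is an $L$-peak $z$ with
\begin{equation}\label{peak}
M(z)\ge M(x),\qquad|z-x|\le2L/M(x).
\end{equation}
Indeed, from a point that is not a peak we can move a distance less than $L/M$ and double $M$. This process stops because $M$ is locally bounded.

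\begin{lemma}\label{blow}
Let $z_k$ be an $L_k$-peak of a positive solution $(u_k,v_k)$, where $L_k\to\infty$, and put $\rho_k=1/M_k(z_k)$. Suppose either that $\sigma_1=\sigma_2=0$, or that $|z_k|\to1$ and $\rho_k\to0$. Then a subsequence of
\[
\big(\rho_k^{\bar q}u_k(z_k+\rho_kx),\ \rho_k^{\bar p}v_k(z_k+\rho_kx)\big)
\]
converges in $C^1_{\rm loc}(\R^n)$ to a positive solution of the unweighted system.
\end{lemma}

\begin{proof}
The rescaled weights tend to $1$ in $C^\infty_{\rm loc}$, and Lemma \ref{basic}(iii) gives compactness. By parts (i) and (ii) of that lemma, for large $k$ the rescaled sources outside $B_r$ contribute at most $C(r^{-\bar p}+r^{-\bar q})$ to the potentials in $B_{r/2}$. So the limit solves the system. It has $M(0)=1$ and is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
(i) Under \eqref{below}, the unweighted system has no positive solution. This is known \cite{HLZ}, and it also follows quickly from \eqref{key}. Here $\kappa>0$ and $\nu>n$. By \eqref{key}, Young's inequality and scaling, Lemma \ref{absorb} applies to $\mathcal S(B_r(x))=r^{\nu-n}\int_{B_r(x)}M^\nu$. Letting $r\to\infty$ gives $M\equiv0$.

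By dilation, it suffices to prove \eqref{bound} for $|x|=1$. If this fails, there are solutions and points with $|x_k|=1$ and $M_k(x_k)\to\infty$. Apply \eqref{peak} with $L_k=M_k(x_k)^{1/2}$. Lemma \ref{blow} then yields a positive solution of the unweighted system, a contradiction.

(ii) Since an unweighted solution does not exist, $\sigma_1+\sigma_2>0$. The claim follows from (i) and Proposition \ref{sym}.

(iii) Now $p_0+q_0<N$. Let $\eta$ and $\mathcal M$ be as in Lemma \ref{small}. No punctured solution with \eqref{bound} can have $\limsup_{r\to\infty}\mathcal M<\eta$. Otherwise $gv$ would be integrable at infinity by Lemma \ref{small}(ii), and at the origin by \eqref{bound}. This would contradict Lemma \ref{poho}.

By \eqref{bound}, \eqref{grad} and dominated convergence, every sequence of dilates of $(u,v)$ has a subsequence that converges locally uniformly in $\R^n\setminus\{0\}$. The limit is either zero or a punctured solution with \eqref{bound}.

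Suppose that $|x|^{q_0}u$ or $|x|^{p_0}v$ tends to zero along points with $|x|=r_k\to\infty$. Then the dilates by $r_k$ tend to zero. For large $k$, let $\rho_k$ be the last radius before $r_k$ at which $\mathcal M=\eta/2$. It exists because $\limsup_{r\to\infty}\mathcal M\ge\eta$, and $r_k/\rho_k\to\infty$. A limit of the dilates by $\rho_k$ is nonzero and has $\mathcal M\le\eta/2$ on $[1,\infty)$, which we have just excluded. So the lower bounds hold, and (i) supplies the upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\sigma_1+\sigma_2>0$]
In this case \eqref{crit} implies \eqref{below}, and $p_0+q_0=N$. Every positive solution is radially decreasing by Theorem \ref{slow}(ii). Propositions \ref{ground} and \ref{unique} complete the proof.
\end{proof}

\section{The unweighted critical system}\label{s:unw}

In this section $\sigma_1=\sigma_2=0$ and \eqref{crit} holds. Thus $\bar p=p_0=\frac n{1+q}$, $\bar q=q_0=\frac n{1+p}$, $\nu=n$ and $\kappa=0$. The quantity $D$ is invariant under translations and dilations.

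\subsection{Isolation of the ground state}

\begin{proposition}\label{isolate}
If positive solutions $(u_k,v_k)$ converge locally uniformly to $(U,V)$, then $u_k\le2U$ and $v_k\le2^pV$ in $\R^n$ for large $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a core.} Let $Z=x\cdot\nabla U+q_0U$ and $W=x\cdot\nabla V+p_0V$. By \eqref{logder}, both are negative for large $|x|$. We have
\[
p\int_{B_\rho}U^{p-1}Z=\rho^{q_0+1}\frac d{d\rho}\Big(\rho^{-q_0}\int_{B_\rho}F\Big).
\]
The positive quantity in parentheses tends to zero, since $n-pN<q_0$. So the left side is negative for some arbitrarily large $\rho$. It is eventually decreasing, and hence negative for all large $\rho$. The same argument applies to $V$. Fix $\rho$ such that
\begin{equation}\label{core}
Z,W<0\ \text{ for }|x|\ge\rho,\qquad\int_{B_\rho}U^{p-1}Z<0,\qquad\int_{B_\rho}V^{q-1}W<0 .
\end{equation}

\emph{Step 2: the minimal continuation.} Let $R\gg\rho$, and let $\zeta$ be smooth with $1_{B_R}\le\zeta\le1_{B_{2R}}$. Since $G=O(|x|^{-n-\delta})$ and $U\ge c(1+|x|)^{-N}$,
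\[
\varepsilon_R:=\sup\frac{K*((1-\zeta)G)}U\longrightarrow0\quad\text{as }R\to\infty .
\]
We drop the index $k$ from $u,v,f,g$. For fixed $R$, put $\delta_k=\sup_{B_{2R}}(|f/F-1|+|g/G-1|)$, which tends to zero. Monotone iteration from zero produces a solution of
\[
\tilde u=K*\tilde g,\quad\tilde v=K*\tilde f,\qquad\tilde f=\zeta f+(1-\zeta)\tilde u^p,\quad\tilde g=\zeta g+(1-\zeta)\tilde v^q,
\]
with $\tilde u\le u$ and $\tilde v\le v$.

Take $R$ large and then $k$ large, so that $1+\delta_k\le2^p$ and $\delta_k+2^{pq}\varepsilon_R\le1$. The iteration then preserves the bounds $\tilde u\le2U$ and $\tilde v\le2^pV$. Also $\tilde u\ge(1-\delta_k)(1-\varepsilon_R)U\ge U/2$, and hence $\tilde v\ge2^{-p}V$ for large $k$. The quantities $S=\sup|\tilde u/U-1|$ and $S'=\sup|\tilde v/V-1|$ therefore satisfy
\[
S'\le\delta_k+CS,\qquad S\le\delta_k+C\varepsilon_RS',
\]
with $C$ depending only on $p,q$. So $S,S'\to0$ as $k\to\infty$, if $R$ is large.

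The bootstrap of Lemma \ref{basic}(iii) bounds $(\tilde u,\tilde v)$ in $C^2_{\rm loc}$. Thus $\tilde Z=x\cdot\nabla\tilde u+q_0\tilde u$ and $\tilde W=x\cdot\nabla\tilde v+p_0\tilde v$ converge locally uniformly to $Z$ and $W$. Outside $B_{2R}$ the pair has the same nonlinearities as \eqref{sys}, so Lemma \ref{basic}(iii) also gives the gradient bounds required in Lemma \ref{poho}.

\emph{Step 3: the Pohozaev identity.} By \eqref{poho1} and $p_0+q_0=N$, we have $\int\tilde f\tilde Z+\int\tilde g\tilde W=0$. By \eqref{poho2}, $\int\tilde u^p\tilde Z=\int\tilde v^q\tilde W=0$. Subtracting,
\begin{equation}\label{balance}
\int\zeta\,(u^p-\tilde u^p)\tilde Z+\int\zeta\,(v^q-\tilde v^q)\tilde W=0 .
\end{equation}
For large $k$, both integrands are nonpositive outside $B_\rho$, by \eqref{core}.

The differences $h_1=u-\tilde u$ and $h_2=v-\tilde v$ are potentials of nonnegative functions that vanish in $B_R$. Hence $h_i=h_i(0)(1+O(\rho/R))$ in $B_\rho$, and
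\[
\int_{B_\rho}(u^p-\tilde u^p)\tilde Z=h_1(0)\Big(p\int_{B_\rho}U^{p-1}Z+O(1/R)+o(1)\Big)\le-c\,h_1(0)
\]
for large $R$ and then large $k$. Likewise, the second integral in \eqref{balance} is at most $-c\,h_2(0)$. So $h_1(0)=h_2(0)=0$. The sources of $h_1$ and $h_2$ must then vanish, and $(u,v)=(\tilde u,\tilde v)$.
\end{proof}

\subsection{Counting the peaks}

\begin{proof}[Proof of Theorem \ref{main} when $\sigma_1=\sigma_2=0$]
By Propositions \ref{sym} and \ref{unique}, it suffices to show that each positive solution satisfies \eqref{bound} with some constant. This is a condition at infinity, unaffected by translations and dilations. Suppose that it fails for $(u,v)$. For an $L$-peak $z$, write $B^z=B_{L/(4M(z))}(z)$.

\emph{Step 1: there are $L,\delta>0$ such that $D(B^z)\ge\delta$ for every $L$-peak $z$.} Otherwise there are $L_k$-peaks $z_k$ with $L_k\to\infty$ and $D(B^{z_k})\to0$. By Lemma \ref{blow}, a subsequence of the rescaled solutions converges in $C^1_{\rm loc}$ to a positive solution, and the rescaled balls exhaust $\R^n$.

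On any line, almost every level is a regular value of each limiting source. At such a level, each bounded interval of the limit is a limit of intervals of the approximations, and distinct intervals come from distinct ones. By Fatou's lemma, the limit has $D(B)=0$ for every ball $B$. By \eqref{sign}, the first assertion of Proposition \ref{interval} and Lemma \ref{rigid}, it is radially decreasing about some point. By Proposition \ref{unique}, it is a translate of a dilate of $(U,V)$. Proposition \ref{isolate} now shows that $(u,v)$ satisfies \eqref{bound}, contrary to our assumption.

\emph{Step 2: a covering.} Let $\mathcal P$ be a maximal family of $L$-peaks whose balls $B^z$ are disjoint. If the balls of two $L$-peaks meet, the definition of a peak shows that their values of $M$ differ by a factor of at most $2$. Combining this with \eqref{peak}, for every $x$ we find $z\in\mathcal P$ with
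\begin{equation}\label{cover}
M(z)\ge M(x)/2,\qquad|x-z|\le3L/M(x).
\end{equation}
Let $\mathcal S(B)$ be the number of $z\in\mathcal P$ with $B^z\subset B$. It is finite, because $M$ is locally bounded. The second inequality of Lemma \ref{absorb} holds. Indeed, $B_{4r}(x)$ contains a bounded number of the balls $B^z$ of radius at least $r/8$, and each smaller one lies in one of a bounded number of balls $B_{r/4}(y)$ with $y\in B_{4r}(x)$.

\emph{Step 3: $\mathcal P$ is finite.} Let $\Lambda\ge4L$. If $x\in B_3$ and $M(x)>\Lambda$, the peak in \eqref{cover} satisfies $B^z\subset B_4$, $|x-z|\le3L/\Lambda$ and $M(x)\le3L/|x-z|$. By Step 1 and \eqref{key},
\begin{align*}
\delta\,\mathcal S(B_1)\le D(B_1)\le C\int_{B_3}M^{n-\gamma}&\le C\Lambda^{n-\gamma}+C\,\mathcal S(B_4)\int_{|y|\le3L/\Lambda}|y|^{\gamma-n}\,dy\\
&\le C\Lambda^{n-\gamma}+C\Lambda^{-\gamma}\mathcal S(B_4),
\end{align*}
where $C$ depends only on $L$ and the parameters. The construction is invariant under translations and dilations, so the same estimate holds for every pair $B_r(x)\subset B_{4r}(x)$. By Lemma \ref{absorb}, $\mathcal P$ is finite.

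Now \eqref{cover} gives $M(x)\le3L/\operatorname{dist}(x,\mathcal P)\le C/|x|$ for large $|x|$. Thus \eqref{bound} holds after all. This contradiction completes the proof.
\end{proof}

\end{document}
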